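\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Counting partial Hadamard matrices: the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the point at which the formula of de~Launey and Levin stops describing the number of \(n\times m\) partial Hadamard matrices. When \(n\sim\kappa m/\log_2m\), the formula has the correct exponential order for \(\kappa\le2\) and is exponentially too small for every \(\kappa>2\). The transition is therefore at \(m\sim\frac12n\log_2n\). Past it, the count is at least \(2^{(1-o(1))m^2/\log_2m}\) for all \(n=o(m)\). The proof rests on a mean value estimate for the de~Launey--Levin integral at the critical exponent.
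\end{abstract}

\section{Introduction}

The Hadamard conjecture predicts that \(\{\pm1\}^m\) contains \(m\) pairwise orthogonal vectors whenever \(4\mid m\). It is open, but much is known if fewer vectors are required. An \(n\times m\) sign matrix with pairwise orthogonal rows is called a \emph{partial Hadamard matrix}, and we write \(N_{n,m}\) for the number of them. For \(4\mid m\), constructions from design theory give \(N_{n,m}>0\) when \(n\le(\frac12-o(1))m\) \cite[Theorem~A]{DL}, and Young~\cite{You} recently reached \(n\le m-Cm^{3/4}\). These constructions say little about the size of \(N_{n,m}\).

De~Launey and Levin~\cite{DL} expressed the count as a Fourier integral. With \(d=\binom n2\) and \(\xi\) uniform on \(\{\pm1\}^n\),
\begin{equation}\label{eq:fourier}
 N_{n,m}=2^{nm}(2\pi)^{-d}\int_{\TT^d}\psi(\lambda)^m\,d\lambda,
 \qquad
 \psi(\lambda)=\E\exp\Bigl(i\sum_{j<l}\lambda_{jl}\xi_j\xi_l\Bigr).
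\end{equation}
A Gaussian approximation near the points where \(|\psi|=1\) predicts, for \(4\mid m\), the value
\[
 A_{n,m}=2^{nm+2d-n+1}(2\pi m)^{-d/2}.
\]
The relation \(N_{n,m}\sim A_{n,m}\) follows from
\begin{enumerate}[label=(\roman*),nosep]
\item the estimates of de~Launey and Levin~\cite{DL}, when \(m/n^{12}\to\infty\);
\item unpublished work of Canfield, described in~\cite{Dav}, when \(m/n^4\to\infty\);
\item a theorem of Davis~\cite{Dav}, when \(m/n^3\to\infty\).
\end{enumerate}
Davis also found the first correction at the cubic scale, and left the range below it open. The prediction has to break down completely before \(m=n\), since \(A_{n,n}<1\) for large \(n\) while Hadamard matrices exist in infinitely many orders. We determine where this happens. Put
\[
 L=\log_2m,\qquad n_*=\frac{2m}{L},
\]
and note that \(\log_2A_{n,m}=nm-n^2L/4+O(n^2+nL)\).

\begin{theorem}\label{thm:main}
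Let \(m\to\infty\) through multiples of \(4\).
\begin{enumerate}[label=(\roman*),nosep]
\item Uniformly for \(n\le n_*\),
\[
 \log_2N_{n,m}=nm-\frac{n^2L}{4}+o\Bigl(\frac{m^2}{L}\Bigr).
\]
\item For every \(\eps>0\) there is \(\alpha>0\) such that, for all large \(m\) and all \(n_*\le n\le\alpha m\),
\[
 \log_2N_{n,m}\ge(1-\eps)\frac{m^2}{L}.
\]
\end{enumerate}
\end{theorem}

\noindent If \(n\sim\kappa m/L\), then \(\log_2A_{n,m}=(\kappa-\kappa^2/4+o(1))m^2/L\). So the prediction has the right exponent for \(\kappa\le2\), while for \(\kappa>2\)
\[
 \log_2\frac{N_{n,m}}{A_{n,m}}\ge\Bigl(\bigl(\tfrac\kappa2-1\bigr)^2-o(1)\Bigr)\frac{m^2}{L}.
\]
In the linear regime, where the prediction is less than \(1\), we obtain for instance \(N_{n,2n}\ge2^{(1-o(1))n^2/\log_2n}\) when \(4\mid n\) (Corollary~\ref{cor:linear}).

The theorem concerns exponents. It does not give \(N_{n,m}\) within a factor \(1+o(1)\), and part~(i) is informative only for \(n\asymp m/L\). We expect part~(ii) to be sharp for \(n=o(m)\), but we do not prove a matching upper bound there.

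Both halves of the proof depend on the following estimate.

\begin{theorem}[Critical mean value estimate]\label{thm:mean}
As \(m\to\infty\) through even integers, uniformly for \(n\le n_*\),
\[
 (2\pi)^{-d}\int_{\TT^d}|\psi(\lambda)|^m\,d\lambda\le2^{-n^2L/4+o(m^2/L)}.
\]
\end{theorem}

\noindent The left side is the probability that two independent \(n\times\frac m2\) sign matrices have the same Gram matrix. This is at least \(2^{-nm/2}\), so the estimate is false for \(n\sim\kappa m/L\) with any \(\kappa>2\).

\subsection{Proof overview}

\paragraph{The threshold.}
One expects \(k\) generic rows to leave about \(2^mm^{-k/2}\) candidates for the next row. The supply runs out at \(k=n_*\), by which time there are about \(2^{m^2/L}\) matrices. Rows that are constant on long blocks of columns behave differently: being orthogonal to all of them costs a generic row very few bits. So we can keep \(n_*\) generic rows and add many more rows of this second kind almost for free.

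\paragraph{Upper bound.}
Theorem~\ref{thm:mean} counts matrices whose rows are orthogonal for an indefinite form. We expose the rows in order. A new row need not divide the number of candidates by \(\sqrt m\); for instance, all vectors \((y,y)\) are mutually orthogonal. We show that any such failure splits the coordinates into two parts. Sums of possible values of the new row are nearly determined by one part, and sums of the surviving candidates are nearly determined by the other (Lemma~\ref{lem:pieces}). A localization argument turns this information into a bound on entropy with the exact constant (Proposition~\ref{prop:cover}). What later rows gain from the failure is then cancelled by what the new row loses.

\paragraph{Lower bound.}
We reserve a small fraction of the columns and fill them one row at a time, averaging over all the other columns. Each step is a Fourier integral with one variable per existing row. Away from the origin it is controlled by Theorem~\ref{thm:mean}. The reserved columns are designed so that the integrand is positive on almost all of the region near the origin, and no cancellation has to be estimated.

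\subsection{Comparison with prior work}

The proofs in~\cite{DL,Dav} treat all \(d\) variables of \eqref{eq:fourier} at once, and their range is limited by the cubic term of \(\log\psi\). Working row by row avoids that term. Ferber, Jain and Zhao~\cite{FJZ} used row exposure and anti-concentration to bound the number of Hadamard matrices from above. Fourier methods for the existence of designs and of low-discrepancy colourings appear in \cite{KLP,HR,FS}. For matrices with independent entries, Altschuler and Niles-Weed~\cite{ANW} obtain small discrepancy once \(m\ge Cn\log n\).

Rao and Yehudayoff~\cite{RY} proved that the inner product of random elements of two subsets of \(\{\pm1\}^m\) is anti-concentrated if the product of their sizes is at least \(2^{1.01m}\). Lemma~\ref{lem:predict}, and its use for decoding, adapt their argument to sums of sign vectors. Their size hypothesis is lost after about \(n_*/2\) rows, and most of Section~\ref{sec:mean} is needed to go further. Proposition~\ref{prop:cover} is inspired by Eldan's stochastic localization~\cite{Eld} and its information-theoretic form~\cite{EM}. We replace the Gaussian noise by sums of samples from the set itself, and measure the cost by entropy increments as in~\cite{KV}.

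\subsection{Notation and preliminaries}

Logarithms and entropies are natural unless a base is shown. We write \(|\cdot|\) for the Euclidean norm, \(\hat g(t)=\sum_vg(v)e^{it\cdot v}\), and \(\omega^{*S}\) for the law of a sum of \(S\) independent samples from \(\omega\). Parameters introduced in Sections~\ref{sec:mean} and~\ref{sec:lower} are local to those sections, and \(m\) is always large in terms of them. We use three known facts.

\begin{lemma}[Existence {\cite[Theorem~1.1]{dLG}}]\label{lem:exist}
For every large multiple \(w\) of \(4\) there is a partial Hadamard matrix with \(w\) columns and at least \(w/4\) rows.
\end{lemma}

\begin{lemma}[Bernstein operators \cite{Lor}]\label{lem:bern}
For \(b\in[-1,1]\), let \(B_ig(b)\) be the expectation of \(g\) at the average of \(i\) independent signs of mean \(b\). Then \(B_i\) preserves concavity. On polynomials of bounded degree, \(B_i=I+\mathcal L/i+O(i^{-2})\), where \(\mathcal Lg=\frac12(1-b^2)g''\).
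\end{lemma}

It follows that \(P_\tau=e^{\tau\mathcal L}=\lim_iB_i^{\lfloor i\tau\rfloor}\) preserves nonnegativity, concavity and evenness of polynomials on \([-1,1]\).

\begin{lemma}[Log-concave tails \cite{Led}]\label{lem:logconcave}
Let \(\theta\) have density proportional to \(e^{-V}\) on a ball centred at \(0\), where \(V\) is even and \(\nabla^2V\succeq\Lambda I\). Then \(\Prb(|\theta\cdot p|>x)\le2\exp(-\Lambda x^2/(2|p|^2))\).
\end{lemma}

\section{The mean value estimate}\label{sec:mean}

Let \(J\) be a diagonal matrix of signs and let \(\Omega=\{\pm1\}^m\). In this section \(x\perp y\) means \(x\cdot Jy=0\). We prove the following bound and deduce Theorem~\ref{thm:mean} from it.

\begin{proposition}\label{prop:critical}
For \(n=\lceil n_*\rceil\), at most \(2^{nm/2+o(nm)}\) sequences \(x_1,\dots,x_n\in\Omega\) satisfy \(x_i\perp x_j\) for all \(i\ne j\).
\end{proposition}

Fix an integer \(S\ge1\). For \(F\subset[m]\), a probability measure \(\omega\) on \(\Omega\) is \emph{\(F\)-thin} if there is a set \(\mathcal V\subset\Z^m\) such that \(\omega^{*S}(\mathcal V)\ge\exp(-m^{1/3})\) and at most \(4^m\) points of \(\mathcal V\) share any given restriction to \(F\). A nonempty subset of \(\Omega\) is \(F\)-thin if its uniform measure is.

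\subsection{Anti-concentration or thinness}

Fix \(\delta\in(0,1/4)\), and choose \(\rho\in(0,\delta]\) with \((4S+1)^\rho\le2\). Put
\[
 \gamma=\frac{\rho}{8S},\quad\beta=e^{-m^{\delta/2}},\quad\beta_0=e^{-m^\delta},\quad
 \Phi=\Bigl\{\phi\in\frac{2\pi}m\Z:m^{-1/2+\delta}\le|\phi|\le m^{-\delta}\Bigr\}.
\]
Every fixed power of \(\beta\) is much larger than \(\beta_0\). Given a probability measure \(\nu\) on \(\Z^m\cap[-S,S]^m\) and \(v\) in its support, let \(K(v)\) be the set of \(j\) for which the law of the \(j\)th coordinate, conditioned on \(v_{<j}\), has two atoms of mass at least \(\gamma\).

\begin{lemma}[Prediction]\label{lem:predict}
For each such \(\nu\) and each \(\phi\in\Phi\) there are functions \(p_j(v_{<j},u_{>j})\) such that, for all \(u\in\Z^m\cap[-2S,2S]^m\),
\[
 |\hat\nu(\phi Ju)|^2\le\E_{v\sim\nu}\,e^{-\gamma\phi^2D(u,v)/200},\qquad
 D(u,v):=\#\{j\in K(v):u_j\ne p_j(v_{<j},u_{>j})\}.
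\]
In particular, if \(|\hat\nu(\phi Ju)|\ge\beta^{O(1)}\), then \(D(u,v)\le m^{1-\delta}\) with probability at least \(\beta^{O(1)}\).
\end{lemma}

\begin{proof}
Put \(t=\phi Ju\) and \(f_j=\E[\exp(i\sum_{l>j}t_lv_l)\mid v_{\le j}]\). Condition on \(v_{<j}\), and let \(z_a\) be the value of \(e^{it_jv_j}f_j\) when \(v_j=a\). The mean of \(z_{v_j}\) is \(f_{j-1}\). Let \(\zeta_a\) be \(e^{it_ja}\) times the phase of \(f_j\), taking the phase of \(0\) to be \(1\). If \(f_{j-1}\ne0\) has phase \(\zeta\), then \(|z_a-f_{j-1}|\ge\frac12|f_{j-1}||\zeta_a-\zeta|\).

Suppose that \(j\in K(v)\), and fix two atoms \(a\ne a'\) of mass at least \(\gamma\). Then
\[
 \E[|f_j|^2\mid v_{<j}]=|f_{j-1}|^2+\E[|z_{v_j}-f_{j-1}|^2\mid v_{<j}]\ge|f_{j-1}|^2\Bigl(1+\frac\gamma8|\zeta_a-\zeta_{a'}|^2\Bigr).
\]
The ratio \(\zeta_a/\zeta_{a'}\) is \(e^{i\phi J_{jj}u_j(a-a')}\) times a unit depending only on \((v_{<j},u_{>j})\). Distinct values of \(u_j\) give ratios more than \(|\phi|/2\) apart. So at most one value, which we call \(p_j\), has \(|\zeta_a-\zeta_{a'}|<|\phi|/4\), and every other value gives a factor at least \(1+\gamma\phi^2/128\). In all cases \(\E[|f_j|^2\mid v_{<j}]\ge|f_{j-1}|^2\). Iterating from \(f_0=\hat\nu(t)\) to \(f_m=1\) proves the inequality. The last claim follows since \(\phi^2m^{1-\delta}\ge m^\delta\).
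\end{proof}

The next lemma is the dichotomy described in the overview. Note the complementary fractions \(1-\kappa\) and \(\kappa\) in its two parts.

\begin{lemma}[Dichotomy]\label{lem:pieces}
Let \(\mu\) be a probability measure on \(\Omega\). There are a set \(A\subset\operatorname{supp}\mu\) with \(\mu(A)\ge\beta_0\), a number \(\kappa\in[0,1]\), and a family \(\FF\) of at most \(\beta_0^{-2}\) subsets of \([m]\) with the following properties, where \(\mu_A=\mu(\cdot\mid A)\).
\begin{enumerate}[label=(\alph*),nosep]
\item Every probability measure on \(A\) is \(F\)-thin for some \(F\in\FF\) with \(|F|\le(1-\kappa)m\).
\item For every probability measure \(\sigma\) on \(\Omega\) there is a set \(\CC\subset\Omega\) such that
\[
 \Prb_{x\sim\mu_A}\bigl(\sigma\{y\notin\CC:y\perp x\}>3m^{-1/2+2\delta}\bigr)\le\beta^{1/3},
\]
and every probability measure \(\omega\) on \(\Omega\) with \(\omega(\CC)\ge1/m\) is \(F\)-thin for some \(F\in\FF\) with \(|F|\le(\kappa+\delta)m\).
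\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of \(A\).} A \emph{witness} is a triple \((\omega,g,\phi)\), where \(\omega\) is a probability measure on \(\Omega\), \(g\) is a complex function with \(|g|\le\omega\), and \(\phi\in\Phi\). Start with \(A=\operatorname{supp}\mu\) and no witnesses. Suppose that \(r\) witnesses \((\omega_l,g_l,\phi_l)\) have been chosen. Let \(\mathbf v=(v^1,\dots,v^r)\) be independent samples from the measures \(\nu_l=\omega_l^{*S}\), and put \(K=\bigcup_lK(v^l)\) and \(\kappa=r\rho/2\). We look for a further witness with
\begin{equation}\label{eq:witness}
 \mu_A\{x:|\hat g(\phi Jx)|\ge\beta^3\}\ge\beta^3
\end{equation}
such that, for an independent \(v\sim\omega^{*S}\),
\begin{equation}\label{eq:growth}
 \Prb\bigl(|K\cup K(v)|<(\kappa+\rho/2)m\bigr)\le(r+1)\beta_0.
\end{equation}
If there is one, we add it and shrink \(A\) to the set in \eqref{eq:witness}. The process stops with \(\kappa\le1\). At the end \(\mu(A)\ge\beta^{3r}\ge\beta_0\) and \(\Prb(|K|<\kappa m)\le r\beta_0\).

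\emph{Choice of \(\FF\).} Say that \(\mathbf v\) \emph{predicts} \(u\in\Z^m\cap[-2S,2S]^m\) if \(|K|\ge\kappa m\) and \(D(u,v^l)\le m^{1-\delta}\) for all \(l\). Say that it \emph{absorbs} \(K'\subset[m]\) if \(|K|\ge\kappa m\) and \(|K\cup K'|<(\kappa+\rho/2)m\). These are \(e^{O(m)}\) events. Random sampling therefore gives a list of \(M=\lceil m^2/\beta_0\rceil\) values of \(\mathbf v\) which meets each of these events that has probability at least \(\beta_0/2\). Let \(\FF\) consist of the sets \(K\) from the list and their complements.

\emph{Proof of (a).} Let \(\omega\) be a probability measure on \(A\), and put \(t=\sum_l\phi_lJv^l\). For \(x\in A\), the number \(\prod_l\hat g_l(\phi_lJx)^S\) has modulus at least \(\beta^{3Sr}\). It equals \(\E[c\,e^{ix\cdot t}]\) for a random variable \(c\) that does not depend on \(x\) and has \(|c|\le1\). Hence, for suitable phases \(c'(x)\),
\[
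 \beta^{3Sr}\le\E_t\bigl|\E_{x\sim\omega}c'(x)e^{ix\cdot t}\bigr|.
\]
Raise this to the power \(2S\), apply Jensen's inequality, and expand. This gives
\[
 \beta^{6S^2r}\le\E_u\prod_l|\hat\nu_l(\phi_lJu)|,
\]
where \(u\) is the difference of two independent samples from \(\omega^{*S}\). So with probability at least \(\beta^{O(1)}\), every factor is at least \(\beta^{O(1)}\). By Lemma~\ref{lem:predict}, any such \(u\) is predicted with probability at least \(\beta^{O(1)}-r\beta_0\ge\beta_0\), and hence by a member of the list. Thus a single member predicts \(u\) with probability at least \(\beta_0^2\).

Let \(F=[m]\setminus K\) for this member. A predicted \(u\) can be decoded from its last coordinate to its first, given \(u_F\) and the positions and values of at most \(rm^{1-\delta}\) wrong predictions. This leaves at most \(4^m\) possibilities for each \(u_F\). Fixing the subtracted sample in \(u\) shows that \(\omega\) is \(F\)-thin.

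\emph{Proof of (b).} Call \(\{y\in\Omega:|\hat\mu_A(\phi J(y-y_0))|\ge\beta\}\) a \emph{cluster}, for \(y_0\in\Omega\) and \(\phi\in\Phi\). Repeatedly delete a cluster whose remaining \(\sigma\)-mass is at least \(\beta\). Let \(\CC\) be the union of the at most \(1/\beta\) deleted clusters, and let \(\sigma'\) be the restriction of \(\sigma\) to \(\Omega\setminus\CC\). For \(\phi\in\Phi\),
\[
 \E_{x\sim\mu_A}|\hat\sigma'(\phi Jx)|^2=\sum_{y,y'}\sigma'(y)\sigma'(y')\hat\mu_A(\phi J(y-y'))\le2\beta.
\]
So, except with probability \(\beta^{1/3}\), we have \(|\hat\sigma'(\phi Jx)|\le\beta^{1/4}\) for all \(\phi\in\Phi\). Majorizing the indicator of \(0\) by a Fej\'er kernel of order \(N=\lfloor m^{1-\delta}/(2\pi)\rfloor\) then gives
\[
 \sigma'\{y:y\perp x\}\le\frac1N\sum_{|\ell|<N}|\hat\sigma'(2\pi\ell Jx/m)|\le3m^{-1/2+2\delta}.
\]

Now suppose that \(\omega(\CC)\ge1/m\). Some deleted cluster, with parameters \(y_0,\phi\), has \(\omega\)-mass at least \(\beta/m\). Let \(g\) be the restriction of \(\omega\) to it, multiplied by the conjugate phase of \(\hat\mu_A(\phi J(y-y_0))\). Then \(\E_{x\sim\mu_A}|\hat g(\phi Jx)|\ge\beta^2/m\), so \eqref{eq:witness} holds. As the process has stopped, \eqref{eq:growth} fails. Hence \(\mathbf v\) absorbs \(K(v)\) with probability at least \(\beta_0\), where \(v\sim\omega^{*S}\). For a set of \(v\) of measure at least \(\beta_0/2\), the set \(K(v)\) is therefore absorbed by a member of the list. So a single member absorbs \(K(v)\) with probability at least \(\beta_0/(2M)\).

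Let \(F=K\) for this member. Then \(|F|\le(\kappa+\delta)m\), and \(|K(v)\setminus F|\le\rho m/2\) whenever \(K(v)\) is absorbed. At a coordinate outside \(K(v)\), the conditionally most likely value is missed with probability at most \(2S\gamma=\rho/4\). By Azuma's inequality there are at most \(\rho m/2\) such misses, except with probability \(e^{-\rho^2m/100}\). When both events hold, \(v\) can be decoded from \(v_F\) and the positions and values of at most \(\rho m\) other coordinates. This leaves at most \(2^m(2S+1)^{\rho m}\le4^m\) possibilities, so \(\omega\) is \(F\)-thin.
\end{proof}

\subsection{From thinness to entropy}

Let \(H(b)\) be the entropy of a sign of mean \(b\). For a nonempty set \(A\subset\Omega\) with mean vector \(b\), put
\[
 \theta(A)=\frac1{m\log2}\sum_jH(b_j)\in[0,1].
\]
We will shrink a set gradually until \(\theta\) is small, keeping track of its size. We first need a way to make coordinate statistics concentrate.

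\begin{lemma}[Regular subsets]\label{lem:regular}
Every nonempty \(A\subset\Omega\) has a subset \(A'\) with \(|A'|\ge e^{-o(m)}|A|\) and the following property. Let \(b\) be the mean of \(A'\), let \(y^1,\dots,y^S\) be independent and uniform in \(A'\), and let \(f_1,\dots,f_m\) be multilinear functions bounded by \(1\) on \([-1,1]^S\). Then, except with probability \(2Se^{-\sqrt m}\),
\[
 \Bigl|\sum_jf_j(y^1_j,\dots,y^S_j)-\sum_jf_j(b_j,\dots,b_j)\Bigr|\le Sm^{0.9}.
\]
\end{lemma}

\begin{proof}
Choose \(A^*\subset A\), with mean \(b^*\), to maximize \(\log|A^*|+m^{-1/4}|b^*|^2\). Then \(|A^*|\ge e^{-m^{3/4}}|A|\). Let \(A'=\{y\in A^*:b^*\cdot(y-b^*)\ge-1\}\). Since \(b^*\cdot(y-b^*)\) has mean zero on \(A^*\) and is at most \(m\), we have \(|A'|\ge|A^*|/(m+1)\). If \(A''\subset A'\) has relative size at least \(e^{-\sqrt m}\) and mean \(b''\), then maximality gives
\[
 |b''-b^*|^2=|b''|^2-|b^*|^2-2b^*\cdot(b''-b^*)=O(m^{3/4}).
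\]
This applies to \(A'\) itself, so \(|w\cdot(b''-b)|=O(m^{7/8})\) for all \(w\in[-1,1]^m\). Consequently \(\{y\in A':w\cdot(y-b)>m^{0.9}\}\) has relative size less than \(e^{-\sqrt m}\). Now replace \(y^1,\dots,y^S\) by \(b\) one at a time.
\end{proof}

\begin{proposition}[Entropy bound]\label{prop:cover}
For every \(\eps>0\) there is \(S\) such that the following holds for large \(m\). Let \(\FF\) be a family of at most \(\exp(m^{1/3})\) subsets of \([m]\), let \(f:[0,\infty)\to[0,1]\) be nondecreasing, and let \(A\subset\Omega\) be nonempty. Suppose that every nonempty \(A'\subset A\) is \(F\)-thin for some \(F\in\FF\) with \(|F|\le f(\theta(A'))m\). Then
\[
 \log_2|A|\le\Bigl(\int_0^1f+\eps\Bigr)m.
\]
\end{proposition}

\begin{proof}
It suffices to obtain the error \(O(\eps)\) with an absolute constant, for \(\eps<1\). We may assume \([m]\in\FF\). Choose \(T\) with \(e^{-T/2}\le\eps\), and put \(\eps_1=\eps/(T+3)^2\). Choose \(\eta\) so that \(H(b)\le\eps_1^2\) when \(1-b^2<\eta\), and then \(k\ge1/\eps\) with \((1-\eta)^k\le\eps_1\). Finally take \(s_0\) large, and \(S\) large in terms of \(s_0\).

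The polynomials
\[
 h(b)=\log2-\sum_{l=1}^k\frac{b^{2l}}{2l(2l-1)},\qquad a(b)=1-b^{2k}
\]
are even and concave. They satisfy \(H\le h\le H+1/k\) and \(\mathcal Lh=-a/2\). Put \(M(t)=P_th(0)\), so that \(M\ge0\), \(M(0)=\log2\) and \(-2M'(t)=P_ta(0)\in[0,1]\). Since \(H(b)\le\sqrt{1-b^2}\le e^{-T/2}+e^{T/2}(1-b^2)\) and \(P_T(1-b^2)=e^{-T}(1-b^2)\), we have \(M(T)\le3\eps\).

We construct decreasing nonempty sets \(A_t\), starting from \(A_0=A\) and stopping at the first time \(t\ge T\). They will satisfy
\begin{equation}\label{eq:invariant}
 \sum_{j\in F}P_\tau g(b_j)\le|F|\,P_{t+\tau}g(0)+\eps_1tm
\end{equation}
for all \(b\) in the convex hull of \(A_t\), all \(F\in\FF\), \(g\in\{h,a\}\) and \(0\le\tau\le T+1-t\). This holds at \(t=0\) because \(P_\tau g\) is even and concave, and it passes to subsets.

\emph{Cleaning.} Apply Lemma~\ref{lem:regular} to \(A_t\). If the mean of the resulting set has more than \(\eps_1m\) coordinates with \(0<1-b_j^2<\eta\), restrict to the most common pattern on those coordinates and start again. Each restriction loses a factor at most \(e^{\eps_1^2m}\) and freezes more than \(\eps_1m\) new coordinates. So there are at most \(1/\eps_1\) restrictions in the whole construction. There will be boundedly many steps, so all the cleaning together loses a factor \(e^{\eps_1m+o(m)}\).

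Let \(A'\) be the cleaned set and \(b\) its mean. By \eqref{eq:invariant}, \(\theta(A')\log2\le M(t)+\eps\). Thus \(A'\) is \(F_t\)-thin for some \(F_t\in\FF\) with
\[
 |F_t|\le f_tm,\qquad f_t:=f\bigl((M(t)+\eps)/\log2\bigr).
\]
The number \(e\) of \(j\in F_t\) with \(|b_j|<1\) satisfies
\begin{equation}\label{eq:active}
 e\le\sum_{j\in F_t}a(b_j)+2\eps_1m\le\bigl(-2M'(t)f_t+\eps_1(T+2)\bigr)m.
\end{equation}

\emph{One step.} For \(y^1,\dots,y^S\in A'\), write \(v^i=y^1+\dots+y^i\). Call the tuple \emph{good} if \(v^S\) lies in the set \(\mathcal V\) given by thinness, if \(|v^S-Sb|^2\le2Sm\), and if
\begin{equation}\label{eq:linearized}
 \sum_{j\in F}\Bigl[g\Bigl(\frac{v^i_j}i\Bigr)+g'\Bigl(\frac{v^i_j}i\Bigr)\Bigl(y^i_j-\frac{v^i_j}i\Bigr)\Bigr]=\sum_{j\in F}B_ig(b_j)+O(m^{0.9})
\end{equation}
for all \(i\le S\), all \(F\in\FF\) and all monomials \(g\) of degree at most \(2k\). For independent, identically distributed signs, the conditional mean of one given their sum is their average. So the sum on the right of \eqref{eq:linearized} is the value supplied by Lemma~\ref{lem:regular}. By that lemma and a union bound, at least a fraction \(\frac12\exp(-m^{1/3})\) of all tuples are good.

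Take a uniformly random good tuple. The bound on \(|v^S-Sb|\) allows at most \(\exp(2m)(3\sqrt S)^e\) restrictions of \(v^S\) to \(F_t\), and each has at most \(4^m\) extensions in \(\mathcal V\). Writing \(\mathsf H\) for Shannon entropy, we get \(\mathsf H(v^S)\le\frac e2\log S+4.5m\). Also
\[
 \mathsf H(y^i\mid v^i)=\mathsf H(y^i,v^{i-1})-\mathsf H(v^i)\ge\mathsf H(y^i\mid y^1,\dots,y^{i-1})+\mathsf H(v^{i-1})-\mathsf H(v^i).
\]
Summing and using the chain rule gives
\[
 \sum_{i=s_0+1}^S\bigl(\log|A'|-\mathsf H(y^i\mid v^i)\bigr)\le\frac e2\log S+5m.
\]
Compare this with \(\sum_{i=s_0+1}^S1/i\ge\log S-\log(s_0+1)\). As \(S\) is large, some \(i>s_0\) satisfies
\begin{equation}\label{eq:steploss}
 \log|A'|-\mathsf H(y^i\mid v^i)\le\frac{e/2+\eps_1m}{i}.
\end{equation}
Fix a value of \(v^i\) for which the conditional support of \(y^i\) is largest, and call this support \(A_{t+1/i}\). Its logarithmic size is at least \(\mathsf H(y^i\mid v^i)\).

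Let \(b''\) lie in the convex hull of \(A_{t+1/i}\). Equation \eqref{eq:linearized} extends by linearity to \(P_\tau g\), and its left side is affine in \(y^i\). Since a concave function lies below its tangent lines,
\[
 \sum_{j\in F}P_\tau g(b''_j)\le\sum_{j\in F}B_iP_\tau g(b_j)+O(m^{0.9})\le\sum_{j\in F}P_{\tau+1/i}g(b_j)+\frac{\eps_1m}i,
\]
by Lemma~\ref{lem:bern} and the choice of \(s_0\). So \eqref{eq:invariant} holds at time \(t+1/i\).

\emph{Conclusion.} The final set has logarithmic size at most \(\sum_jh(b_j)=O(\eps m)\), by \eqref{eq:invariant}. By \eqref{eq:active} and \eqref{eq:steploss}, a step of length \(1/i\) at time \(t\) loses at most \(\frac mi(-M'(t)f_t+\eps_1(T+3))\) in logarithmic size. These losses form a Riemann sum of mesh at most \(1/s_0\), in which \(M'\) is smooth and \(f_t\) is monotone. Hence
\[
 \log|A|\le m\int_0^{T+1}-M'(t)f_t\,dt+O(\eps m)\le m\log2\int_0^1f+O(\eps m).\qedhere
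\]
\end{proof}

\subsection{Exposing the rows}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
Fix \(\eps\in(0,1/2)\), take \(S\) from Proposition~\ref{prop:cover}, and put \(\delta=\eps/10\). We may assume that solutions exist. Let \((x_1,\dots,x_n)\) be a uniformly random one.

Given \(x_1,\dots,x_{j-1}\), apply Lemma~\ref{lem:pieces} to the conditional law of \(x_j\), then to what remains of that law, and so on. Every atom has mass at least \(2^{-nm}\), so this partitions the support into at most \(nm/\beta_0+1\) pieces. Let \(A_j\) be the piece containing \(x_j\), with parameters \(\kappa_j\) and \(\FF_j\). By the chain rule, the logarithm of the number of solutions is at most
\begin{equation}\label{eq:chain}
 \E\sum_i\log|A_i|+o(nm).
\end{equation}

\emph{Claim.} With probability \(1-o(1)\), the following holds for all \(i\) and all nonempty \(A'\subset A_i\). For all but at most \((\theta(A')+\eps)n\) indices \(j<i\), the set \(A'\) is \(F\)-thin for some \(F\in\FF_j\) with \(|F|\le(\kappa_j+\delta)m\).

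To prove this, let \(W_1\) be a product probability measure on \(\Omega\) whose coordinate probabilities lie in \(\{1/m,\dots,(m-1)/m\}\). Define
\[
 W_{j+1}(y)=W_j(y)\,1_{y\perp x_j}\cdot\begin{cases}1,&y\in\CC_j,\\ m^{1/2-2\delta},&y\notin\CC_j,\end{cases}
\]
where \(\CC_j\) comes from Lemma~\ref{lem:pieces}(b), applied to the piece \(A_j\) and the normalization of \(W_j\). (If \(W_j=0\), take \(\CC_j=\emptyset\).) At each step the total mass grows by a factor at most \(m\). Conditionally on the past and on \(A_j\), it grows by a factor at most \(4\), except with probability \(\beta^{1/3}\). The probability of more than \(n/L^2\) exceptional steps is at most \(2^n\beta^{n/(3L^2)}=o(m^{-m})\). So, with probability \(1-o(1)\), we have \(W_i(\Omega)\le e^{o(m)}\) for every \(i\) and every choice of \(W_1\).

Given \(A'\subset A_i\), choose \(W_1\) by rounding the marginals of \(A'\). The average of \(-\log W_1(y)\) over \(A'\) is then \(\theta(A')m\log2+O(1)\). Let \(\Delta\) be the number of indices \(j<i\) for which the stated thinness fails. For each of them, less than a fraction \(1/m\) of \(A'\) lies in \(\CC_j\). Every \(y\in A'\) satisfies \(y\perp x_1,\dots,x_{i-1}\), so averaging \(\log W_i(y)\le o(m)\) over \(A'\) gives
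\[
 \Delta(1-1/m)(1/2-2\delta)\log m\le\theta(A')m\log2+o(m).
\]
As \(n\ge2m\log2/\log m\), the claim follows.

Assume that the event in the claim holds, and fix \(i\). Let \(\kappa_{(1)}\le\dots\le\kappa_{(i-1)}\) be the numbers \(\kappa_1,\dots,\kappa_{i-1}\) in order, and put \(\kappa_{(l)}=1\) for \(l\ge i\). By the claim and Lemma~\ref{lem:pieces}(a), Proposition~\ref{prop:cover} applies to \(A_i\) with \(\FF=\bigcup_j\FF_j\) and
\[
 f(\theta)=\min\bigl\{\kappa_{(\lfloor(\theta+\eps)n\rfloor+1)}+\delta,\ 1-\kappa_i\bigr\}.
\]
Use the first term for \(\theta+\eps<(i-1)/n\) and the second for larger \(\theta\). This gives
\[
 \frac{\log_2|A_i|}m\le\frac1n\sum_{j<i}\kappa_j+\frac{n-i+1}n(1-\kappa_i)+3\eps.
\]
When we sum over \(i\), the terms \(\kappa_j\) cancel:
\[
 \sum_i\frac{\log_2|A_i|}m\le\frac1n\sum_j\bigl[(n-j)\kappa_j+(n-j+1)(1-\kappa_j)\bigr]+3\eps n\le\frac{n+1}2+3\eps n.
\]
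Insert this in \eqref{eq:chain}, using \(|A_i|\le2^m\) outside the event in the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
The bound is trivial for \(n<m/L^2\). Otherwise choose an even \(m_1\le m\) with \(\lceil2m_1/\log_2m_1\rceil=n\). Then \(m_1=(1+o(1))nL/2\). Let \(J\) have \(m_1/2\) diagonal entries of each sign. By Fourier inversion, \(2^{nm_1}(2\pi)^{-d}\int|\psi|^{m_1}\) is the number of sequences in Proposition~\ref{prop:critical}, with \(m_1\) in place of \(m\). Since \(|\psi|\le1\),
\[
 (2\pi)^{-d}\int|\psi|^m\le2^{-(1/2-o(1))nm_1}=2^{-(1-o(1))n^2L/4}.\qedhere
\]
\end{proof}

\section{Core and off-core estimates}\label{sec:lower}

This section proves the lower bound. The matrices that we count have \(k\) generic rows and \(n-k\) structured rows.

\begin{proposition}\label{prop:lower}
Fix \(\kappa\in(0,2)\) and \(\eps>0\). There is \(\alpha>0\) such that, for all large multiples \(m\) of \(4\), all \(k\le\kappa m/L\) and all \(k\le n\le\alpha m\),
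\[
 \log_2N_{n,m}\ge km-k^2L/4-\eps m^2/L.
\]
\end{proposition}

\subsection{The reserved columns}

Fix \(\delta>0\) with \(\kappa<2(1-3\delta)\) and \(10\delta\le\eps\). We choose further constants in the order \(t,\tau,\beta,\sigma,b\). Here \(t\) and \(b\) are large multiples of \(4\), and \(\tau,\beta,\sigma\) are small and positive. The constants \(C,C',C_1,c_1,c_2\) are absolute. Put
\[
 m'=4b\Bigl\lfloor\frac{(1-2\delta)m}{8b}\Bigr\rfloor,\qquad R=4\Bigl\lfloor\frac{\delta m}{4(t+2)}\Bigr\rfloor.
\]
We use \(2m'\) \emph{main} columns, in two halves of size \(m'\), and \((t+2)R\) \emph{reserved} columns. The remaining columns are padding.

The main columns are divided into blocks of length \(b\). A \emph{main row} is a uniformly random sign vector with sum zero on each block. The reserved columns are divided into \(R\) groups of length \(t+2\). A \emph{reserved row}, whose law we call \(\nu\), is sampled independently on the groups as follows.
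\begin{itemize}[nosep]
\item With probability \(1/3\) the group is \emph{heavy}: its first \(t\) entries all equal one uniform sign \(a\).
\item Otherwise it is \emph{light}: its first \(t\) entries are \(z_1,-z_1,\dots,z_{t/2},-z_{t/2}\), for independent uniform signs \(z_c\).
\item In both cases its last two entries are \(\zeta,-\zeta\), for an independent uniform sign \(\zeta\).
\end{itemize}
Set \(a=0\) in a light group and \(z_c=0\) in a heavy group. For a reserved row \(x\), let \(\tilde x\) be the vector of all its variables \(a,z_c,\zeta\). The inner product of two main rows, or of two reserved rows, is divisible by \(4\).

Let \(Q\) be a matrix of \(k\) reserved rows. Its variables in group \(g\) form vectors \(a_g,z_{g,c},\zeta_g\in\R^k\). Let \(P\) consist of \(k\) independent main rows, and let \(W(Q)\) be the probability that \([P\ Q]\) has orthogonal rows. If \(W(Q)>0\), then for all \(\xi\in\R^k\),
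\begin{equation}\label{eq:bessel}
 t\sum_g(\xi\cdot a_g)^2+2\sum_{g,c}(\xi\cdot z_{g,c})^2+2\sum_g(\xi\cdot\zeta_g)^2=|Q^\top\xi|^2\le m|\xi|^2.
\end{equation}
For \(x\sim\nu\) we have \(\E e^{i\theta\cdot Qx}=\prod_gq_g\cos u_g\), where
\[
 q_g=\frac13\cos U_g+\frac23\prod_c\cos w_{g,c},\qquad U_g=t\,\theta\cdot a_g,\quad w_{g,c}=2\theta\cdot z_{g,c},\quad u_g=2\theta\cdot\zeta_g.
\]
The forms \(U_g\) will confine \(\theta\) to a small region, while the mixture of heavy and light groups keeps \(q_g\) positive there.

We call \(Q\) \emph{admissible} if the following hold, with a constant \(C_2\) depending on \(t\).
\begin{enumerate}[label=(A\arabic*),nosep]
\item \(W(Q)\ge m^{-k^2/4-2k}e^{-C_2k^2}\).
\item For every unit vector \(\xi\), every set \(E\) of at most \(c_2R\) groups, and every group \(g'\),
\[
 \sum_g(\xi\cdot a_g)^2\ge\frac R5,\qquad\sum_{g\in E}(\xi\cdot a_g)^2\le c_1R,\qquad\sum_c(\xi\cdot z_{g',c})^2\le\frac{C_1m}L.
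\]
\item For every \(\theta\in[-\pi/4,\pi/4]^k\) with \(|\theta|\ge\tau\),
\[
 \prod_g\max\{|q_g|,\tfrac12\}\max\{|\cos u_g|,\tfrac12\}\le e^{-\beta m}.
\]
\end{enumerate}
Condition \(P\) on \([P\ Q]\) having orthogonal rows, and let \(\rho\) be the law of \(Py\) for an independent main row \(y\). Appending a reserved row \(x\) to \(Q\) multiplies \(W(Q)\) by \(\rho(-Qx)\). Throughout, \(k\le\kappa m/L\).

\subsection{Off-core estimate}

This is the only place in the section where Theorem~\ref{thm:mean} is used.

\begin{lemma}[Fourier mass]\label{lem:offcore}
Suppose that \(\sigma\le\delta\) and that \(b\) is large in terms of \(\sigma\). If \(Q\) satisfies (A1), then
\[
 (2/\pi)^k\int_{[-\pi/4,\pi/4]^k}|\hat\rho(\theta)|\,d\theta\le2e^{\sigma m}m^{-k/2}.
\]
\end{lemma}

\begin{proof}
Write \(\Gamma(X)\) for the off-diagonal part of \(XX^\top\). Let \(P_1,y_1\) be the first halves of the unconditioned \(P,y\). Let \(f\) be the law of \(\Gamma(P_1)\), let \(\rho_G\) be the law of \(P_1y_1\) given \(\Gamma(P_1)=G\), and put \(c(G)=\sum_v\rho_G(v)^2\). Then
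\begin{equation}\label{eq:mixture}
 \rho=\frac1{W(Q)}\sum_{G_1+G_2=-\Gamma(Q)}f(G_1)f(G_2)\,\rho_{G_1}*\rho_{G_2}.
\end{equation}
By Cauchy--Schwarz and Parseval's identity on \(4\Z^k\), the normalized integral of \(|\hat\rho_{G_1}\hat\rho_{G_2}|\) is at most \(\sqrt{c(G_1)c(G_2)}\le1\). Call \(G\) \emph{bad} if \(c(G)>e^{\sigma m}m^{-k/2}\). It suffices to show that pairs with a bad member have total weight at most \(m^{-k/2}\) in \eqref{eq:mixture}.

Let \(0\le r\le\sigma m/(2L)\). Take two independent matrices, each consisting of \(k+r\) halves of main rows. By Jensen's inequality, \(\sum_Gf(G)^2c(G)^r\) is at most the probability that their Gram matrices agree outside the last \(r\times r\) block. The difference on that block has at most \(m^{r^2}\) possible values. For unrestricted sign matrices, any given difference has probability at most the integral in Theorem~\ref{thm:mean}, with \(k+r\) rows and exponent \(2m'\). The theorem applies because \(k+r\le(2-5\delta)m/L\). The restriction to zero block sums costs a factor at most \((b+1)^{m(k+r)/b}\). With \(\eps_b=2\log(b+1)/b\), we obtain
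\[
 \sum_Gf(G)^2c(G)^r\le m^{-k^2/4-kr/2+r^2}\exp\bigl((\eps_b+o(1))m^2/L\bigr).
\]
Taking \(r=0\) and \(r=\lfloor\sigma m/(2L)\rfloor\) gives
\[
 \sum_Gf(G)^2\le m^{-k^2/4}e^{(\eps_b+o(1))m^2/L},\qquad
 \sum_{G\text{ bad}}f(G)^2\le m^{-k^2/4}e^{(\eps_b-\sigma^2/4+o(1))m^2/L}.
\]
By Cauchy--Schwarz and (A1), the weight of the pairs with a bad member is at most \(\exp((\eps_b-\sigma^2/8+o(1))m^2/L)\). This is less than \(m^{-k/2}\) if \(\eps_b\le\sigma^2/16\).
\end{proof}

\subsection{Core estimate}

We now estimate the average effect of one more row. We also show that the new row, weighted by its number of completions, still behaves like a vector of independent signs.

\begin{lemma}[One more row]\label{lem:core}
Let \(Q\) be admissible. Then \(Z:=\E_{x\sim\nu}\rho(-Qx)\) is at least \((c_3/m)^{k/2}\), where \(c_3>0\) depends only on \(t\). The probability measure \(\lambda(x)=\nu(x)\rho(-Qx)/Z\) satisfies
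\begin{equation}\label{eq:subgaussian}
 \lambda\le e^{2\sigma m}\nu\qquad\text{and}\qquad\E_{x\sim\lambda}e^{v\cdot\tilde x}\le2e^{C|v|^2}\quad\text{for all real vectors }v.
\end{equation}
\end{lemma}

\begin{proof}
The case \(k=0\) is immediate. Otherwise, since \(Py\) and \(Qx\) lie in \(4\Z^k\),
\begin{equation}\label{eq:Z}
 Z=(2/\pi)^k\int_{[-\pi/4,\pi/4]^k}\hat\rho(\theta)\prod_gq_g\cos u_g\,d\theta.
\end{equation}
The \emph{core} is the ball \(\mathcal D=\{|\theta|<\tau\}\). Take \(\sigma\le\beta/2\). By (A3) and Lemma~\ref{lem:offcore}, the region outside the core contributes at most \(2e^{-\beta m/2}m^{-k/2}\) in modulus.

\emph{A positive majorant.} A main row can be sampled by choosing a random perfect matching in each block and giving matched columns opposite random signs. Hence \(\hat\rho\) is an average, over \(P\) and the matchings, of products \(\prod\cos(\theta\cdot(p-p'))\) taken over matched columns \(p,p'\) of \(P\). Fix \(P\) and the matchings. We call these linear forms and the \(u_g\) \emph{pair forms}. The coefficient vector of a pair form has squared norm at most \(4k\le8m/L\). Write \(w_g=(w_{g,c})_c\). Because \([P\ Q]\) has orthogonal rows,
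\begin{equation}\label{eq:forms}
 \sum_gU_g^2\le tm|\theta|^2,\qquad\sum_g|w_g|^2+\sum_{\text{pair forms }u}u^2\le2m|\theta|^2.
\end{equation}

Fix a smooth \(\chi:[0,\infty)\to[0,1]\) that equals \(1\) on \([0,1/8]\) and \(0\) on \([1/4,\infty)\). Put
\[
 q_g^+=1-\chi(|w_g|^2)(1-q_g),\qquad\cos^+u=1-\chi(u^2)(1-\cos u).
\]
When \(|w_g|^2\le1/4\) we have \(q_g\ge1/4\). So these functions take values in \([1/4,1]\) and dominate \(|q_g|\) and \(|\cos u|\). The product \(\prod_c\cos w_{g,c}\) is the characteristic function of a vector of independent signs, so its gradient and Hessian have norm at most \(1\). The Hessians of \(\log q_g^+\) in \((U_g,w_g)\) and of \(\log\cos^+u\) in \(u\) are therefore bounded by an absolute constant. Define \(V\) by
\[
 e^{-V(\theta)}=\prod_gq_g^+\prod_{\text{pair forms }u}\cos^+u.
\]

\emph{Convexity.} For \(\theta\in\mathcal D\), let \(E\) be the set of groups with \(|U_g|>1\) or \(|w_g|^2>1/8\). By \eqref{eq:forms}, \(|E|\le8(t+2)m\tau^2\), which is at most \(c_2R\) for small \(\tau\). For \(g\notin E\), the second derivative of \(-\log q_g^+\) in \(U_g\) is at least \(\frac13\cos U_g\ge\frac16\). We absorb the mixed derivatives by the inequality of arithmetic and geometric means, and apply \eqref{eq:forms} at a unit vector \(\xi\). This gives
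\[
 \partial_\xi^2V\ge\frac{t^2}{12}\sum_{g\notin E}(\xi\cdot a_g)^2-C't^2\sum_{g\in E}(\xi\cdot a_g)^2-C'm\ge\frac{t^2R}{100}-C'm,
\]
by (A2), provided that \(c_1\) is a small enough absolute constant. Since \(t^2R\ge t\delta m/2\), we can choose \(t\) so that \(\nabla^2V\succeq Km\,I\) on \(\mathcal D\), for as large an absolute constant \(K\) as we wish.

Give \(\mathcal D\) the probability density proportional to \(e^{-V}\), and take \(K\) large. By Lemma~\ref{lem:logconcave}, each pair form has \(u^2>1/8\) with probability \(O(m^{-2})\). For every unit vector \(s\), the coefficient vector of the form \(s\cdot w_g\) has squared norm at most \(4C_1m/L\), by (A2). A fixed \(\frac12\)-net of such \(s\) then shows that \(|w_g|^2>1/8\) also has probability \(O(m^{-2})\). Outside these \(O(m)\) events, the original product equals \(e^{-V}\). Everywhere its modulus is at most \(e^{-V}\). Thus the core contributes \((1+o(1))I\) to \eqref{eq:Z}, where \(I\) is the average of \((2/\pi)^k\int_{\mathcal D}e^{-V}\) over \(P\) and the matchings.

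The Hessian bounds and \eqref{eq:forms} give \(V\le C'tm|\theta|^2\). Integrating over \(|\theta|^2\le k/m\) shows that \(I\ge2(c_3/m)^{k/2}\) for a suitable \(c_3\). As \(k=o(m)\), the region outside the core is negligible and \(Z=(1+o(1))I\). This proves the lower bound on \(Z\). Lemma~\ref{lem:offcore} gives \(\max\rho\le2e^{\sigma m}m^{-k/2}\), so \(\lambda\le e^{2\sigma m}\nu\).

\emph{Exponential moments.} Insert \(e^{v\cdot\tilde x}\) in the definition of \(Z\). Each factor \(q_g\) or \(\cos u_g\) has the form \(\E e^{iY}\), with \(Y\) linear in a symmetric random vector \(s\) that is part of \(\tilde x\). It is replaced by
\[
 \E[\cosh(v'\cdot s)\cos Y]+i\,\E[\sinh(v'\cdot s)\sin Y],
\]
where \(v'\) is the corresponding part of \(v\). Since \(\E e^{v'\cdot s}\le e^{|v'|^2/2}\), the real part changes by at most \(e^{|v'|^2/2}-1\), and the imaginary part has modulus at most \((e^{2|v'|^2}-1)^{1/2}\). So if the old factor has modulus at most \(h\), where \(h\ge1/4\), then the new one has modulus at most \(he^{C|v'|^2}\). Use the majorants \(q_g^+\) and \(\cos^+u_g\) on the core, and those in (A3) outside it. The new integral is at most \((1+o(1))Ie^{C|v|^2}\), as required.
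\end{proof}

\subsection{Admissible matrices exist}

\begin{lemma}\label{lem:admissible}
For a suitable choice of the constants, there is an admissible \(Q\) with \(k\) rows for every \(k\le\kappa m/L\).
\end{lemma}

\begin{proof}
Start with the empty matrix, for which \(W=1\). As long as the current matrix is admissible, append a row with the law \(\lambda\) of Lemma~\ref{lem:core}. We show that the process first fails at row \(k\) with probability \(o(1/m)\). All probabilities and expectations below include the indicator that the \(k\)th row is produced. On this event \(W>0\), so \eqref{eq:bessel} holds.

\emph{Condition (A1).} Under \(\lambda\), we have \(\rho(-Qx)\ge Z/m^2\) except with probability \(m^{-2}\). By the lower bound on \(Z\), this preserves (A1) when \(C_2\) is large.

\emph{Two counting properties.} Except with exponentially small probability,
\begin{enumerate}[label=(\roman*),nosep]
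\item every row has at least \(R/4\) heavy groups;
\item for every nonempty \(I\subset[k]\), at least \(R/4\) groups are light in an odd number of the rows in \(I\).
\end{enumerate}
To see this, condition on all rows before the last one involved. If that row had law \(\nu\), the groups would succeed independently with probability at least \(1/3\), and the failure probability would be at most \(e^{-R/72}\). By \eqref{eq:subgaussian} it is at most \(e^{2\sigma m-R/72}\). Take \(\sigma\le\delta/(300t)\), and use a union bound over \(2^k+k=e^{o(m)}\) events.

\emph{Condition (A2).} Let \(\tilde Q\) be the matrix with rows \(\tilde x\). Iterating \eqref{eq:subgaussian} gives \(\E\exp(\xi^\top\tilde Qv)\le2^k\exp(C|\xi|^2|v|^2)\). Take \(\frac14\)-nets of the two unit spheres. It follows that any given \(l\) columns of \(\tilde Q\) have squared operator norm at most \(C'(k+l+s)\), except with probability \(e^{-s}\). The choice \(l=t/2\), \(s=m/L\) gives the third inequality in (A2). The choice \(l=\lfloor c_2R\rfloor\), \(s=2c_2R\log(e/c_2)\), with a union bound over \(E\), gives the second when \(c_2\) is small in terms of \(c_1\).

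For the first inequality, let \(a^{(i)}\in\R^R\) list the variables \(a\) in row \(i\). For a unit vector \(\xi\),
\[
 \sum_g(\xi\cdot a_g)^2=\sum_i\xi_i^2|a^{(i)}|^2+2Y,\qquad Y=\sum_i\xi_i\,a^{(i)}\cdot\sum_{j<i}\xi_ja^{(j)}.
\]
The first sum is at least \(R/4\), by (i). The inner vector in \(Y\) has squared norm at most \(m\), by \eqref{eq:bessel}. So \eqref{eq:subgaussian} gives \(\E e^{sY}\le2^ke^{Cs^2m}\) for real \(s\), and \(|Y|\le R/100\) except with exponentially small probability. A \(\frac14\)-net of size \(9^k\) then gives \(|2Y|\le R/25\) for all unit \(\xi\).

\emph{A comparison inequality.} For real \(v\), let \(\bar v\) be the nearest point of \([-1,1]\). Then \(e^{v\zeta}/\cosh v\le e^{\bar v\zeta-\bar v^2/4}\) for \(\zeta=\pm1\). Together with \eqref{eq:subgaussian}, this shows that a new row satisfies
\[
 \E_\lambda\prod_gf_g(\zeta^{(g)})^{1/(4C)}\le2\prod_g\Bigl(\frac{f_g(1)+f_g(-1)}2\Bigr)^{1/(4C)}
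\]
for all positive functions \(f_g\), where \(\zeta^{(g)}\) is the row's variable \(\zeta\) in group \(g\). Apply this from the last row to the first. For every positive function \(F\) on \(\{\pm1\}^k\) with average \(\bar F\), we get
\begin{equation}\label{eq:domination}
 \E\prod_gF(\zeta_g)^{1/(4C)}\le2^k\bar F^{R/(4C)}.
\end{equation}

\emph{Condition (A3).} We claim that, except with exponentially small probability,
\begin{equation}\label{eq:spread}
 \sum_g\bigl(1-\cos(\vartheta\cdot\zeta_g)\bigr)\ge cR\qquad\text{whenever }\dist(\vartheta,\pi\Z^k)\ge4\tau,
\end{equation}
where \(c>0\) depends only on \(\delta,t,\tau\). By \eqref{eq:bessel}, the left side is \(\sqrt{Rm}\)-Lipschitz in \(\vartheta\). So it suffices to prove the bound, with a constant independent of \(\eta\), on a grid of spacing \(\eta/\sqrt k\) in \([-\pi,\pi]^k\), at points of distance at least \(3\tau\) from \(\pi\Z^k\). We then take the constant \(\eta\) small. The grid has at most \(2^{m+o(m)}\) points, since \(k\le2m/L\).

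For uniform \(\zeta\in\{\pm1\}^k\) we have \(|\E e^{i\vartheta\cdot\zeta}|\le\exp(-\frac12\dist(\vartheta,\pi\Z^k)^2)\). Fix a large integer \(\ell_0\). There are two kinds of grid point.

Suppose first that \(\dist(\ell\vartheta,\pi\Z^k)\ge\ell_0\) for all \(1\le\ell<\ell_0\). The Fej\'er kernel of order \(\ell_0\) shows that \(\vartheta\cdot\zeta\) is within \(1/\ell_0\) of \(2\pi\Z\) with probability at most \(4/\ell_0\). Apply \eqref{eq:domination} with \(F\) equal to \(1+\ell_0/4\) on this event and \(1\) elsewhere. The event occurs for at least \(R/2\) groups with probability at most \(2^k(4/\sqrt{\ell_0})^{R/(4C)}\). This is at most \(2^{k-2m}\) for large \(\ell_0\), so a union bound handles these points.

The remaining grid points are within distance \(\ell_0\) of \((\pi/\ell)\Z^k\) for some \(\ell<\ell_0\), so there are only \(e^{O(k)}\) of them. For these take \(F=\exp(\cos(\vartheta\cdot\zeta)-1)\). Then \(\bar F\le1-c'\), where \(c'=(1-e^{-\tau^2})/3\). By \eqref{eq:domination}, the sum in \eqref{eq:spread} is at least \(c'R/2\), except with probability \(2^ke^{-c'R/(8C)}\). This proves the claim.

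Now let \(\theta\) be as in (A3). If \(\dist(\theta,\frac\pi4\Z^k)\ge\tau\), then \eqref{eq:spread} with \(\vartheta=4\theta\) gives \(\sum_g\sin^2u_g\ge cR/2\). Otherwise \(\theta\) is within \(\tau\) of \(\frac\pi4\mathbf e\) for some nonzero \(\mathbf e\in\{0,\pm1\}^k\). At that point \(w_{g,1}\) is an odd multiple of \(\pi/2\) for at least \(R/4\) groups, by (ii). By \eqref{eq:bessel}, moving to \(\theta\) changes at most \(8m\tau^2\le R/8\) of these values by more than \(1/2\). So \(|q_g|\le2/3\) for at least \(R/8\) groups. In both cases (A3) holds with a constant \(\beta\) that depends only on \(\delta,t,\tau\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix an admissible \(Q\) with \(k\) rows. There are at least \(2^{2m'k}e^{-\eps_bm^2/L}\) matrices \(P\) of \(k\) main rows. By (A1), the number for which \([P\ Q]\) has orthogonal rows is at least \(2^{km-k^2L/4-10\delta m^2/L}\).

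We extend all of them in the same way. The numbers of main blocks, of reserved groups and of padding columns are multiples of \(4\), and each is at least a constant times \(m\). For small \(\alpha\), Lemma~\ref{lem:exist} gives partial Hadamard matrices \(H_1,H_2,H_3\) of these widths, with \(n-k\), \(n-k\) and \(n\) rows respectively. Replace each entry of \(H_1\) by \(b\) copies of itself. Replace each entry \(s\) of \(H_2\) by \(t/2\) copies of \(s\), then \(t/2\) copies of \(-s\), then two copies of \(s\). The resulting \(n-k\) rows are orthogonal to one another and to every row of \([P\ Q]\). Place them below \([P\ Q]\), and fill the padding columns with \(H_3\).
\end{proof}

\section{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound in (i) follows from \eqref{eq:fourier} and Theorem~\ref{thm:mean}. For the lower bounds, apply Proposition~\ref{prop:lower} with \(k=\min\{n,\lfloor\kappa m/L\rfloor\}\). The function \(km-k^2L/4\) increases up to \(k=n_*\), where it equals \(m^2/L\). Its value at our \(k\) falls short of its value at \(\min\{n,n_*\}\) by at most \(((1-\kappa/2)^2+o(1))m^2/L\). Taking \(\kappa\) close to \(2\) and the parameter \(\eps\) of the proposition small proves both parts.
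\end{proof}

The lower bound carries over, with a smaller constant, to matrices that are close to square.

\begin{corollary}[Linear regime]\label{cor:linear}
Fix a power of two \(s\ge2\). As \(w\to\infty\) through multiples of \(4\),
\[
 N_{(s-1)w,\,sw}\ge2^{(1-o(1))w^2/\log_2w}.
\]
\end{corollary}

\begin{proof}
By \cite[Theorem~1]{You}, there is a partial Hadamard matrix \(Y\) with \(w\) columns and \(w-O(w^{3/4})\) rows. (This result is not needed if \(w\) is the order of a Hadamard matrix.) Let \(h_1,\dots,h_s\) be the rows of a Hadamard matrix of order \(s\). For any partial Hadamard matrix \(X\) of size \(\lfloor2w/\log_2w\rfloor\times w\), the rows of \(X\otimes h_1,Y\otimes h_2,\dots,Y\otimes h_s\) are pairwise orthogonal. There are at least \((s-1)w\) of them. Discard surplus rows that come from \(Y\), and count the choices of \(X\) by Theorem~\ref{thm:main}(i).
\end{proof}

\begin{thebibliography}{99}

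\bibitem{ANW} D.~J. Altschuler and J.~Niles-Weed. The discrepancy of random rectangular matrices. arXiv:2101.04036.

\bibitem{Dav} D.~Davis. Counting partial Hadamard matrices in the cubic regime. arXiv:2603.30013.

\bibitem{dLG} W.~de~Launey and D.~M. Gordon. A comment on the Hadamard conjecture. \emph{J. Combin. Theory Ser. A}, 95:180--184, 2001.

\bibitem{DL} W.~de~Launey and D.~A. Levin. A Fourier-analytic approach to counting partial Hadamard matrices. arXiv:1003.4003.

\bibitem{EM} A.~El~Alaoui and A.~Montanari. An information-theoretic view of stochastic localization. arXiv:2109.00709.

\bibitem{Eld} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 23:532--569, 2013.

\bibitem{FJZ} A.~Ferber, V.~Jain, and Y.~Zhao. On the number of Hadamard matrices via anti-concentration. arXiv:1808.07222.

\bibitem{FS} C.~Franks and M.~Saks. On the discrepancy of random matrices with many columns. arXiv:1807.04318.

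\bibitem{HR} R.~Hoberg and T.~Rothvoss. A Fourier-analytic approach for the discrepancy of random set systems. arXiv:1806.04484.

\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.}, 11:457--490, 1983.

\bibitem{KLP} G.~Kuperberg, S.~Lovett, and R.~Peled. Probabilistic existence of regular combinatorial structures. \emph{Geom. Funct. Anal.}, 27:919--972, 2017.

\bibitem{Led} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{Lor} G.~G. Lorentz. \emph{Bernstein Polynomials}. University of Toronto Press, 1953.

\bibitem{RY} A.~Rao and A.~Yehudayoff. Anti-concentration in most directions. arXiv:1811.06510.

\bibitem{You} C.~Young. An asymptotic form of the Hadamard conjecture. arXiv:2612.12372.

\end{thebibliography}

\end{document}
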